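\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Sp}{\mathcal{S}_{+}^{p-1}}
\newcommand{\smax}{s_{\max}}
\newcommand{\shat}{\hat{s}_{\max}}

\title{An elementary proof of the asymptotic normality\\ of the best separating direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two multivariate samples may be compared along the direction that maximizes their Mann--Whitney statistic. The main theorem of Davidov and Peddada (2013) asserts that this direction is strongly consistent, converges at the square root rate and is asymptotically normal. The usual proofs of such results rest on a maximal inequality for degenerate $U$-processes, obtained from covering numbers by chaining. This article gives a short proof that needs neither. A single union bound controls the degenerate term up to a logarithm. The logarithm is harmless because the Mann--Whitney kernel is stably determined by its two marginals. Examples show that the rate and the limit law can fail under the hypotheses as originally printed. They are proved here under a precise form of the quadratic expansion that the original argument takes for granted.
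\end{abstract}

\noindent\textit{AMS subject classifications.} 62E20, 62G20, 60E15.

\noindent\textit{Key words and phrases.} Linear stochastic order, Mann--Whitney statistic, rank estimators, sets of uniqueness.

\section{Introduction}\label{sec1}

Studies in toxicology and diagnostic medicine commonly record several outcomes on each subject, and the investigator would like one weighted score that distinguishes the treated group from the controls. Davidov and Peddada (2013), henceforth DP, approached this problem through the linear stochastic order, which compares two random vectors by comparing their nonnegative linear combinations.

Specifically, let $X$ and $Y$ be independent random vectors in $\RR^p$, $p\ge2$. Let $X_1,\ldots,X_n$ and $Y_1,\ldots,Y_m$ be independent samples from their distributions, and put $N=n+m$. Write $\Sp$ for the set of unit vectors with nonnegative coordinates, and let
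\[
\Psi(s)=\PP(s^TX\le s^TY),\qquad
\Psi_{n,m}(s)=\frac1{nm}\sum_{i=1}^n\sum_{j=1}^m\II(s^TX_i\le s^TY_j).
\]

\begin{definition}
A maximizer $\smax$ of $\Psi$ over $\Sp$ is called a best separating direction. Its estimator $\shat$ is any measurable choice of a maximizer of $\Psi_{n,m}$ over $\Sp$.
\end{definition}

Theorem 3.1 of DP assumes that $X$ and $Y$ have continuously differentiable densities and that $\smax$ is unique and interior. It concludes that $\shat$ is strongly consistent, that its error is $O_p(N^{-1/2})$, and that the scaled error has a normal limit when $n/N\to\lambda\in(0,1)$. The limiting covariance is defined in the course of their proof, from a quadratic expansion which is asserted there. That expansion does not follow from the printed hypotheses, and without it the last two conclusions are false (Examples~\ref{ex1} and~\ref{ex2}). We therefore state it as an assumption, in a form weaker than the standard one of Sherman (1993), and prove all three conclusions. Consistency needs no such assumption.

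Estimators of this type go back to the maximum rank correlation estimator of Han (1987); see Pepe, Cai and Longton (2006) for their use in combining markers. Their limit theory is due to Sherman (1993). The criterion is split into a smooth part and a degenerate $U$-process, and the hard step is to show that the local increments of the latter are uniformly $o_p(1/N)$. For this one bounds the covering numbers of the class of kernels and then applies a maximal inequality proved by chaining [Nolan and Pollard (1987), Sherman (1994); for two samples see Neumeyer (2004)]. Two further theorems give the rate and the limit law. Every complete proof that we know of follows this plan, including the recent ones of Fan et al.\ (2020) and Fu et al.\ (2026) for related estimators. DP invoke Sherman's two theorems, but for the hard step they cite only a bound at a fixed direction.

The present proof replaces the hard step by two elementary inequalities. The first is a union bound over the polynomially many ways in which a direction can order the data. It loses a factor $\log N$, which is the loss that chaining is designed to avoid. The second shows that this loss can be afforded. The smoothness already assumed for the linear part of the criterion forces the kernel itself to be H\"older continuous in mean, and so supplies a negative power of $N$. Both inequalities have antecedents, which are identified where they are stated. What appears to be new is that together they make covering numbers and chaining unnecessary, with no additional moment or boundedness assumption on the data.

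Section~\ref{sec2} states the two inequalities. Section~\ref{sec3} contains the theorem and a discussion of its assumptions, and Section~\ref{sec4} closes with some open questions. The proofs are collected in the Appendix.

\section{Some properties of the Mann--Whitney kernel}\label{sec2}

Fix a unit vector $s_0$ and put $d=p-1$. Let $A$ be a $p\times d$ matrix whose columns form an orthonormal basis of $s_0^\perp$. For $\theta\in\RR^d$ define
\[
s(\theta)=\frac{s_0+A\theta}{(1+\|\theta\|^2)^{1/2}},\qquad
h_\theta(x,y)=\II\bigl((s_0+A\theta)^T(y-x)\ge0\bigr).
\]
We abbreviate $\Psi(s(\theta))$ to $\Psi(\theta)$, and likewise for $\Psi_{n,m}$. The marginals of the kernel $h_\theta$ are
\[
g_1(x,\theta)=\E h_\theta(x,Y),\qquad g_2(y,\theta)=\E h_\theta(X,y),
\]
and the degenerate term $R=R_{n,m}$ is defined by Hoeffding's decomposition
\begin{equation}\label{hoeffding}
\Psi_{n,m}(\theta)=\frac1n\sum_{i=1}^ng_1(X_i,\theta)+\frac1m\sum_{j=1}^mg_2(Y_j,\theta)-\Psi(\theta)+R(\theta).
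\end{equation}
Let $\rho(\delta)$ be the probability that $h_\theta(X,Y)\ne h_0(X,Y)$ for some $\|\theta\|\le\delta$.

\begin{lemma}\label{lem-union}
For arbitrary distributions of $X$ and $Y$, all $\delta>0$ and $N\ge3$,
\[
\E\sup_{\|\theta\|\le\delta}|R(\theta)-R(0)|\le 8ed\,\log N\,\sqrt{\frac{\rho(\delta)}{nm}}.
\]
\end{lemma}

The proof is the symmetrization and counting argument of Vapnik and Chervonenkis (1971), with one sequence of random signs for each sample. This use of signs is standard for $U$-statistics; cf.\ de la Pe\~na and Gin\'e (1999).

If $X$ and $Y$ have densities, then $\rho(\delta)\to0$ as $\delta\to0$, but possibly too slowly to offset the logarithm. The next lemma provides a rate.

\begin{lemma}\label{lem-marg}
If $s_0^TX$ has a continuous distribution function, then for every $\theta$
\[
\E|h_\theta(X,Y)-h_0(X,Y)|\le2\sqrt{\gamma(\theta)},
\]
where $\gamma(\theta)=\E|g_1(X,\theta)-g_1(X,0)|+\E|g_2(Y,\theta)-g_2(Y,0)|$.
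\end{lemma}

Thus the kernel cannot move far unless one of its marginals does.

\begin{remark}
Lemma~\ref{lem-marg} quantifies a fact from tomography: a set of the form $\{u(x)\le v(y)\}$ is determined by its marginals [Lorentz (1949), Fishburn et al.\ (1990)]. Our proof combines the sign identity behind that fact with the margin argument familiar from classification [cf.\ Mammen and Tsybakov (1999)]. For finite lattice sets, stability bounds of this kind were obtained combinatorially by van Dalen (2009).
\end{remark}

\section{Inference for the best separating direction}\label{sec3}

\subsection{Background and assumptions}

From now on $s_0=\smax$ has positive coordinates. Then $\Sp=\{s(\theta):\theta\in\Theta\}$, where $\Theta$ is a compact neighborhood of $0$, and we write $\shat=s(\hat\theta)$. Put $Z_1=X$ and $Z_2=Y$. For $j=1,2$ consider an expansion
\begin{equation}\label{quad}
g_j(z,\theta)=g_j(z,0)+\theta^Ta_j(z)+\tfrac12\theta^TB_j(z)\theta+\|\theta\|^2r_j(z,\theta),
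\end{equation}
with $B_j(z)$ symmetric, which satisfies the following conditions.
\begin{enumerate}
\item[(C1)] $\E\|a_j(Z_j)\|^2<\infty$, $\E\|B_j(Z_j)\|<\infty$, and $V=\E B_1(X)$ is nonsingular.
\item[(C2)] $\E\sup_{0<\|\theta\|\le\delta}|r_j(Z_j,\theta)|\to0$ as $\delta\to0$.
\end{enumerate}
Condition (C1) says that the matrices in the limiting covariance exist. Condition (C2) gives a precise meaning to the step in which DP discard the higher order terms of the expansion. Both follow by Taylor's theorem from the two-sample form of Sherman's (1993) Assumption A4, which requires in addition that the Hessians be Lipschitz in $\theta$ with an integrable constant.

\subsection{Large sample properties}

Let
\[
k=\min(n,m),\qquad M_{n,m}=\frac1n\sum_{i=1}^na_1(X_i)+\frac1m\sum_{j=1}^ma_2(Y_j).
\]

\begin{theorem}\label{main}
Suppose that $X$ and $Y$ have densities and that $\Psi$ has a unique maximizer $\smax$ on $\Sp$, which is an interior point. Let $n,m\to\infty$.
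\begin{enumerate}
\item[\textup{(i)}] $\shat\to\smax$ almost surely.
\item[\textup{(ii)}] Under \textup{(C1)} and \textup{(C2)},
\begin{equation}\label{linear}
\shat-\smax=-AV^{-1}M_{n,m}+o_p(k^{-1/2})=O_p(k^{-1/2}).
\end{equation}
In particular the error is $O_p(N^{-1/2})$ if $n/N$ stays away from $0$ and $1$.
\item[\textup{(iii)}] If moreover $n/N\to\lambda\in(0,1)$, then $N^{1/2}(\shat-\smax)\Rightarrow\mathcal N(0,\Sigma)$, where
\[
\Sigma=AV^{-1}\Delta V^{-1}A^T,\qquad
\Delta=\frac{\E\,a_1(X)a_1(X)^T}{\lambda}+\frac{\E\,a_2(Y)a_2(Y)^T}{1-\lambda}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
DP use the first $p-1$ coordinates of $s$ as the parameter. Conditions (C1) and (C2) are unaffected by this smooth change of coordinates. Their covariance matrix, with their $V$ read as the Hessian of $\Psi$, is the leading $d\times d$ block of $\Sigma$. They state the rate $N^{-1/2}$ with no restriction on $n/N$. By (\ref{linear}), however, the exact rate is $n^{-1/2}$ when $n/N\to0$ and $\E\|a_1(X)\|^2>0$.
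\end{remark}

\subsection{The role of the assumptions}

Nothing in this subsection is used to prove Theorem~\ref{main}. We first note that for the densities considered by DP, mild decay gives all of the assumptions except nonsingularity.

\begin{proposition}\label{prop}
Let $X$ and $Y$ have continuously differentiable densities $f_1$ and $f_2$ such that $f_j(z)+\|\nabla f_j(z)\|\le C(1+\|z\|)^{-p-2-\epsilon}$ for some $C,\epsilon>0$. Then \textup{(C2)} and the moment conditions in \textup{(C1)} hold.
\end{proposition}

This covers all compactly supported continuously differentiable densities and all finite mixtures of nonsingular normal distributions.

The following examples satisfy the printed hypotheses of DP. In both, $p=2$ and $s_0=(1,1)^T/\sqrt2$. Vectors are written in the basis $(s_0,A)$, so that $s_0$ becomes $e_1$ and $\Theta=[-1,1]$.

\begin{example}\label{ex1}
Let $X\sim\mathcal N(0,I)$ and $Y\sim w\mathcal N(2\sqrt2e_1,I)+(1-w)\mathcal N(-\sqrt2e_1,I)$, where $2we^{-3/2}=1-w$. The maximizer is unique but $V=0$, and for $n=m$ we have $N^{1/2}\|\shat-\smax\|\to\infty$ in probability.
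\end{example}

\begin{example}\label{ex2}
Let $X$ and $X'$ have a smooth, rotation invariant density which is positive exactly on the open unit disc. Let $U_1$ and $U_2$ have a smooth density supported on $[1,2]$, and let $\varepsilon$ be a random sign. Let $T$ take the values $t_l=4^{-3^l}$, $l\ge1$, with probabilities proportional to $t_l$. Take all of these independent, and let the law of $Y$ be the equal mixture of the laws of
\[
X'+e_1\qquad\text{and}\qquad W=\varepsilon T^{-4}(TU_1,U_2).
\]
The maximizer is unique, (\ref{quad}) holds with $r_j\to0$ pointwise on the supports, and (C1) holds. Thus $\Sigma$ exists. Nevertheless $N^{1/2}(\shat-\smax)$ is not bounded in probability for $n=m$.
\end{example}

Hence neither the nonsingularity of $V$ nor (C2) can simply be omitted.

\section{Concluding remarks and open questions}\label{sec4}

General maximal inequalities treat the linear and the degenerate parts of a $U$-process separately. For the Mann--Whitney kernel, regularity of the first limits the size of the second, and this is why a crude bound suffices. The argument relies on the independence of the two samples and says nothing about paired data, for which DP obtain a cube root rate.

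Two questions are not settled here. One is to find a condition on the densities that is necessary as well as sufficient for the normal limit. The other is whether the explicit constants in Lemmas~\ref{lem-union} and~\ref{lem-marg} lead to useful results when $p$ grows with $N$, as in Fan et al.\ (2020).

\appendix
\section*{Appendix: Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Besides the law of large numbers, the central limit theorem and basic properties of weak convergence, we use three classical facts.
\begin{enumerate}
\item[(F1)] If $\varepsilon_i$ are independent random signs, $c_i$ are real and $q\ge2$, then $\|\sum_i\varepsilon_ic_i\|_q^2\le q\sum_ic_i^2$ [Khintchine's inequality; de la Pe\~na and Gin\'e (1999), Chapter 1].
\item[(F2)] The complement of $L$ hyperplanes in $\RR^d$ has at most $\sum_{i=0}^d\binom Li\le(L+1)^d$ components [Matou\v sek (2002), Section 6.1].
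\item[(F3)] The empirical measures of an i.i.d.\ sequence in $\RR^p$ converge weakly to the common law, almost surely [Dudley (2002), Section 11.4].
\end{enumerate}
The probability space is taken to be complete, so the suprema below are measurable. The letter $C$ denotes constants that do not depend on the sample sizes.

\begin{proof}[Proof of Lemma~\ref{lem-union}]
Put $\kappa_\theta=h_\theta-h_0$, and let $(X_i')$, $(Y_j')$ be independent copies of the samples. Then $nm\{R(\theta)-R(0)\}$ is the conditional expectation, given the original samples, of
\[
\sum_{i,j}\{\kappa_\theta(X_i,Y_j)-\kappa_\theta(X_i',Y_j)-\kappa_\theta(X_i,Y_j')+\kappa_\theta(X_i',Y_j')\}.
\]
Exchanging $X_i$ with $X_i'$ changes the sign of row $i$ of this array, and exchanging $Y_j$ with $Y_j'$ changes the sign of column $j$. Neither exchange alters the joint law. By Jensen's inequality and the triangle inequality,
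\begin{equation}\label{sym}
\E\sup_{\|\theta\|\le\delta}|R(\theta)-R(0)|\le\frac4{nm}\,\E\sup_{\|\theta\|\le\delta}\Bigl|\sum_{i,j}\varepsilon_i\eta_j\kappa_\theta(X_i,Y_j)\Bigr|,
\end{equation}
where the $\varepsilon_i$ and $\eta_j$ are independent random signs.

Condition on the data. The matrix $c=(\kappa_\theta(X_i,Y_j))$ is determined by which of $nm$ affine functions of $\theta$ are nonnegative. Choose one $\theta$ for each such pattern. Adding a small positive constant to all the functions preserves these patterns and makes the functions nonzero at the chosen points. So by (F2) there are at most $(nm+1)^d\le N^{2d}$ matrices $c$.

Let $D$ be the number of pairs $(i,j)$ with $\kappa_\theta(X_i,Y_j)\ne0$ for some $\|\theta\|\le\delta$. For each matrix $c$ arising from this ball, (F1), Minkowski's inequality and (F1) again give
\[
\Bigl\|\sum_{i,j}\varepsilon_i\eta_jc_{ij}\Bigr\|_q^2
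\le q\,\Bigl\|\sum_i\Bigl(\sum_j\eta_jc_{ij}\Bigr)^2\Bigr\|_{q/2}
\le q^2\sum_{i,j}c_{ij}^2\le q^2D.
\]
The $q$th power of a maximum is at most the sum of the $q$th powers. Hence the supremum on the right of (\ref{sym}) has conditional expectation at most $N^{2d/q}q\sqrt D$. Take $q=2d\log N$ and use $\E\sqrt D\le\sqrt{nm\rho(\delta)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-marg}]
Let $F$ be the distribution function of $s_0^TX$ and put $u(z)=F(s_0^Tz)-\frac12$. The variable $\xi=u(Y)-u(X)$ is nonnegative when $h_0(X,Y)=1$ and nonpositive when $h_0(X,Y)=0$. The same is true of $\zeta=h_0(X,Y)-h_\theta(X,Y)$. Therefore
\[
\E|\zeta\xi|=\E\zeta\xi=\E\{u(Y)\,\E(\zeta\mid Y)\}-\E\{u(X)\,\E(\zeta\mid X)\}\le\gamma(\theta)/2.
\]
Since $u(X)$ is uniform on $[-\frac12,\frac12]$ and independent of $Y$, we have $\PP(|\xi|\le t)\le2t$. Thus $\E|\zeta|\le2t+\gamma(\theta)/(2t)$ for every $t>0$, and the infimum over $t$ is $2\sqrt{\gamma(\theta)}$.
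\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Fix an outcome for which the two empirical measures $P_n$ and $Q_m$ converge weakly to the laws $P$ and $Q$ of $X$ and $Y$. By (F3) almost every outcome will do. If $n,m\to\infty$ and $s'\to s$ in $\Sp$, then $P_n\otimes Q_m\otimes\delta_{s'}\Rightarrow P\otimes Q\otimes\delta_s$. The limit gives no mass to the boundary of $\{(x,y,t):t^Tx\le t^Ty\}$, so $\Psi_{n,m}(s')\to\Psi(s)$. Since $\Psi_{n,m}(\shat)\ge\Psi_{n,m}(\smax)$, every limit point $s$ of $\shat$ satisfies $\Psi(s)\ge\Psi(\smax)$. Uniqueness and compactness give (i).

(ii) Taking expectations in (\ref{quad}) gives, for $j=1,2$,
\[
\Psi(\theta)-\Psi(0)=\theta^T\E a_j(Z_j)+\tfrac12\theta^T\E B_j(Z_j)\theta+o(\|\theta\|^2).
\]
As $0$ is an interior maximum, $\E a_j(Z_j)=0$ and $V$ is negative semidefinite. Hence $M_{n,m}=O_p(k^{-1/2})$ and, by (C1), $V$ is negative definite. Now substitute (\ref{quad}) into (\ref{hoeffding}). Apply the law of large numbers to the $B_j$, and Markov's inequality with (C2) to the $r_j$. Uniformly on any sequence of balls shrinking to $0$, we obtain
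\begin{equation}\label{expansion}
\Psi_{n,m}(\theta)-\Psi_{n,m}(0)=\theta^TM_{n,m}+\tfrac12\theta^TV\theta+o_p(1)\|\theta\|^2+R(\theta)-R(0).
\end{equation}

Next we bound $R$. The ball of radius $\delta$ lies in the convex hull of the $2d$ points $v=\pm\sqrt d\,\delta e_l$, and each set $\{\theta:h_\theta(x,y)=h_0(x,y)\}$ is convex. Also $\gamma(\theta)=O(\|\theta\|)$ by (\ref{quad}). Lemma~\ref{lem-marg} therefore gives
\[
\rho(\delta)\le\sum_v\E|h_v(X,Y)-h_0(X,Y)|=O(\delta^{1/2}).
\]
For $k\ge4$ we have $(\log N)/\sqrt{nm}\le(\log2k)/k$, because $(\log 2x)/\sqrt x$ decreases on $[4,\infty)$. Apply Lemma~\ref{lem-union}, first with $\rho\le1$ and then with $\delta=k^{-1/4}$, to get
\begin{align}
\sup_{\theta\in\Theta}|R(\theta)-R(0)|&=O_p(k^{-1}\log k),\label{global}\\
\sup_{\|\theta\|\le k^{-1/4}}|R(\theta)-R(0)|&=O_p(k^{-17/16}\log k)=o_p(k^{-1}).\label{local}
\end{align}

Finally let $\theta^*=-V^{-1}M_{n,m}=O_p(k^{-1/2})$. Both $\hat\theta$ and $\theta^*$ tend to $0$ in probability, so (\ref{expansion}) applies to them. With probability tending to one $\theta^*\in\Theta$, and then $\Psi_{n,m}(\hat\theta)\ge\Psi_{n,m}(\theta^*)$. Completing the square, as in Pollard (1985) and Sherman (1993), turns this into
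\[
-\tfrac12(\hat\theta-\theta^*)^TV(\hat\theta-\theta^*)\le o_p(1)(\|\hat\theta\|^2+\|\theta^*\|^2)+R(\hat\theta)-R(\theta^*).
\]
Since $\|\hat\theta\|^2\le2\|\hat\theta-\theta^*\|^2+2\|\theta^*\|^2$, it follows that with probability tending to one
\begin{equation}\label{basic}
\|\hat\theta-\theta^*\|^2\le C|R(\hat\theta)-R(\theta^*)|+o_p(k^{-1}).
\end{equation}
By (\ref{global}) the right side is $O_p(k^{-1}\log k)$. Hence $\hat\theta$ and $\theta^*$ both lie in the ball of radius $k^{-1/4}$ with probability tending to one. By (\ref{local}) the right side of (\ref{basic}) is then $o_p(k^{-1})$, that is, $\hat\theta=\theta^*+o_p(k^{-1/2})$. As $s(\theta)=\smax+A\theta+O(\|\theta\|^2)$, this proves (\ref{linear}).

(iii) The central limit theorem, applied to each sample, gives $N^{1/2}M_{n,m}\Rightarrow\mathcal N(0,\Delta)$. Now use (\ref{linear}).
\end{proof}

The remaining proofs concern only the discussion of the assumptions.

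\begin{proof}[Proof of Proposition~\ref{prop}]
Write $z=(z_0,z')\in\RR\times\RR^d$ in the basis $(s_0,A)$. Then
\[
g_2(y,\theta)=\int_{\RR^d}\int_{-\infty}^{y_0+\theta^T(y'-x')}f_1(t,x')\,dt\,dx'.
\]
For $l=1,2$ the $l$th derivative in $\theta$ of the inner integral is continuous. It is bounded by $C\|y'-x'\|^l(1+\|x'\|)^{-p-2-\epsilon}$, which is integrable in $x'$. So $g_2(y,\cdot)$ is twice continuously differentiable, and its $l$th derivative is bounded by $C(1+\|y\|)^l$. The decay of $f_2$ gives $\E\|Y\|^2<\infty$. The moment conditions follow, and (C2) follows from Taylor's theorem and dominated convergence. The same argument applies to $1-g_1$.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex1}]
Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and put $c=(1+\theta^2)^{-1/2}$. Then $\Psi=w\Phi(2c)+(1-w)\Phi(-c)$. Its derivative in $c$ is $\phi(c)\{2we^{-3c^2/2}-(1-w)\}$, which is positive for $0<c<1$ and zero at $c=1$. So $\theta=0$ is the unique maximizer and $V=0$.

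Proposition~\ref{prop} applies, and the proofs of (\ref{expansion}) and (\ref{local}) did not use nonsingularity. Thus for $K>0$, uniformly in $|t|\le2K$,
\[
n\{\Psi_{n,n}(t/\sqrt n)-\Psi_{n,n}(0)\}=t\sqrt n\,M_{n,n}+o_p(1).
\]
Here $a_2(y)=\phi(y_1)y_2$, so $\sqrt nM_{n,n}$ has a nondegenerate normal limit. With probability tending to one, the value at $t=2K\operatorname{sign}(M_{n,n})$ therefore exceeds all the values on $|t|\le K$. Hence $\PP(\sqrt n|\hat\theta|\le K)\to0$.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex2}]
The density of $W$ is a locally finite sum of smooth functions. Since $W-X$ is symmetric, $\Psi(\theta)=\frac14+\frac12H((1+\theta^2)^{-1/2})$, where $H$ is the distribution function of the first coordinate of $X-X'$. As $H'>0$ on $(-2,2)$, the unique maximizer is $0$, and $\Psi''(0)=-H'(1)/2<0$.

For $\|x\|\le1$ the definition of $W$ gives
\begin{equation}\label{flip}
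h_\theta(x,W)=\II(\varepsilon=1)\ \text{ if }|\theta|\le T/4,\qquad h_{-4T}(x,W)=\II(\varepsilon=-1).
\end{equation}
Given $T$, the variable $W_1+\theta W_2$ is symmetric with density at most $CT^3$. Using this when $T<4|\theta|$ and (\ref{flip}) otherwise, we find $\E h_\theta(x,W)=\frac12+O(|\theta|^3)$ uniformly in $\|x\|\le1$. Also $g_2(W,\cdot)$ is constant near $0$. So $W$ contributes nothing to the $a_j$ and $B_j$, while the component $X'+e_1$ is covered by the proof of Proposition~\ref{prop}. It follows that $r_j\to0$ pointwise, that $a_j(Z_j)$ and $B_j(Z_j)$ are bounded, that $\E a_j(Z_j)=0$, and that $V=\Psi''(0)$. In particular (C1) holds.

Now take $t=t_l$ and $n=m=t^{-5/2}$, let $l\to\infty$, and consider $|\theta|\le4t$. With probability $1-O(nt^3)\to1$ no observation has $T<t$. An observation with $T>t$ has $T\ge16t$, so its $g_2$ term is constant on this interval. Consider $\Psi_{n,n}(\theta)-\Psi_{n,n}(0)$ as given by (\ref{hoeffding}). The $g_1$ terms, the $g_2$ terms from the component $X'+e_1$, the function $\Psi$ and, by Lemma~\ref{lem-union}, the remainder $R$ together contribute
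\[
O_p(tn^{-1/2}+t^2+n^{-1}\log n)=O_p(t^2),
\]
uniformly in $\theta$. By (\ref{flip}), the $g_2$ terms with $T=t$ contribute $0$ when $|\theta|\le t/4$. At $\theta=-4t$ they contribute $-S/n$, where $S$ is the sum of their signs. Therefore
\[
\Psi_{n,n}(-4t)-\sup_{|\theta|\le t/4}\Psi_{n,n}(\theta)=-S/n+O_p(t^2).
\]
The variable $S/n$ is asymptotically normal with mean zero and standard deviation of order $(t/n)^{1/2}=t^{7/4}$, which dominates $t^2$. Hence $\liminf\PP(|\hat\theta|>t/4)\ge\frac12$, although $\sqrt n\,t\to\infty$.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\textsc{Davidov, O.} and \textsc{Peddada, S.} (2013). The linear stochastic order and directed inference for multivariate ordered distributions. \textit{Ann. Statist.} \textbf{41} 1--40.

\textsc{de la Pe\~na, V. H.} and \textsc{Gin\'e, E.} (1999). \textit{Decoupling: From Dependence to Independence}. Springer, New York.

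\textsc{Dudley, R. M.} (2002). \textit{Real Analysis and Probability}. Cambridge Univ. Press, Cambridge.

\textsc{Fan, Y., Han, F., Li, W.} and \textsc{Zhou, X.-H.} (2020). On rank estimators in increasing dimensions. \textit{J. Econometrics} \textbf{214} 379--412.

\textsc{Fishburn, P. C., Lagarias, J. C., Reeds, J. A.} and \textsc{Shepp, L. A.} (1990). Sets uniquely determined by projections on axes. I. Continuous case. \textit{SIAM J. Appl. Math.} \textbf{50} 288--306.

\textsc{Fu, Z., Wang, M.-C., Du, Y.} and \textsc{Zhu, Y.} (2026). Rank-based estimation of U-shaped biomarker risk curves and critical points for time-to-event outcomes. arXiv:2607.19280.

\textsc{Han, A. K.} (1987). Non-parametric analysis of a generalized regression model: The maximum rank correlation estimator. \textit{J. Econometrics} \textbf{35} 303--316.

\textsc{Lorentz, G. G.} (1949). A problem of plane measure. \textit{Amer. J. Math.} \textbf{71} 417--426.

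\textsc{Mammen, E.} and \textsc{Tsybakov, A. B.} (1999). Smooth discrimination analysis. \textit{Ann. Statist.} \textbf{27} 1808--1829.

\textsc{Matou\v sek, J.} (2002). \textit{Lectures on Discrete Geometry}. Springer, New York.

\textsc{Neumeyer, N.} (2004). A central limit theorem for two-sample $U$-processes. \textit{Statist. Probab. Lett.} \textbf{67} 73--85.

\textsc{Nolan, D.} and \textsc{Pollard, D.} (1987). $U$-processes: Rates of convergence. \textit{Ann. Statist.} \textbf{15} 780--799.

\textsc{Pepe, M. S., Cai, T.} and \textsc{Longton, G.} (2006). Combining predictors for classification using the area under the receiver operating characteristic curve. \textit{Biometrics} \textbf{62} 221--229.

\textsc{Pollard, D.} (1985). New ways to prove central limit theorems. \textit{Econometric Theory} \textbf{1} 295--313.

\textsc{Sherman, R. P.} (1993). The limiting distribution of the maximum rank correlation estimator. \textit{Econometrica} \textbf{61} 123--137.

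\textsc{Sherman, R. P.} (1994). Maximal inequalities for degenerate $U$-processes with applications to optimization estimators. \textit{Ann. Statist.} \textbf{22} 439--459.

\textsc{van Dalen, B.} (2009). Stability results for uniquely determined sets from two directions in discrete tomography. \textit{Discrete Math.} \textbf{309} 3905--3916.

\textsc{Vapnik, V. N.} and \textsc{Chervonenkis, A. Ya.} (1971). On the uniform convergence of relative frequencies of events to their probabilities. \textit{Theory Probab. Appl.} \textbf{16} 264--280.

\endgroup
\end{document}
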